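# Sharp Bounds between Graph Width Measures for CNF-Encodings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mengel and Wallon showed that, with auxiliary variables, the optimal primal, incidence and dual treewidth and the optimal signed incidence cliquewidth of a Boolean function agree up to constant factors. We determine the best factor for ten of the twelve ordered pairs of these measures. It is $\log 3$ from incidence or dual treewidth to primal treewidth, $1/(\log 3-2/3)\approx 1.089$ from primal or incidence treewidth to dual treewidth, $2$ from signed cliquewidth to primal treewidth, and $1$ in five further cases. The last two factors lie between $1.584$ and $1.668$. All lower bounds are unconditional and hold for explicit functions. We then show that one can translate between these measures, modular treewidth, cliquewidth and mim-width with a polynomial increase in size whose degree does not depend on the width. This answers a question of Mengel and Wallon.

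## 1 Introduction

Many algorithms for SAT and model counting are efficient when some graph associated to the input has small width, see e.g. [SS10a, FMR08, STV15]. Since a constraint can be written in CNF in many ways, the natural quantity to study is the least width of any encoding of a function. Mengel and Wallon [MW20] compared seven width measures in this sense. Their main theorem sorts them into two classes, with constant factors inside each class and a logarithmic factor between the classes. The first class consists of primal, incidence and dual treewidth and signed incidence cliquewidth.

The constants matter because the width appears in the exponent of the running times, but little is known about them. Incidence treewidth $k$ can be turned into primal treewidth about $3k$ [SS10b, Für12], see also [LMM18] and the recent account in [CL26]. We know of no lower bound showing that any of the factors exceeds $1$.

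Our first contribution determines the factors in the first class (Theorem 11). For instance, every function with an encoding of incidence treewidth $k$ has one of primal treewidth $k\log 3+O(1)$, and for some functions no smaller factor is possible. We obtain matching bounds for all six ordered pairs of treewidth measures and for four of the six pairs involving signed cliquewidth. For the other two pairs a small gap remains.

The reason for these constants is that the measures differ in how they combine information where a decomposition branches. Each measure has its own ternary relation for this, and we compare the powers of these relations. We then construct functions that force every narrow encoding to evaluate a prescribed ternary relation at a single node. This replaces the two-party communication bounds of [MW20] by a three-party argument.

We remark that reductions preserving width up to lower order terms were developed by Iwata and Yoshida [IY15], for SAT of small primal treewidth and several other problems. We borrow from them the ideas of updating a bag one element at a time and of using cardinalities to turn one-sided tests into exact ones. Lampis [Lam25] pointed out that covering problems seem to resist such tight reductions to primal treewidth. Our factor $\log 3$ proves an obstacle of this kind for encodings. Our comparison of relations is a Boolean version of tensor restriction [Str91], and the constant $1.089$ comes from the hashing method of Coppersmith and Winograd [CW90].

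Our second contribution concerns size. The translations to primal treewidth in [MW20] produce exponentially many clauses in the width, and it is asked there whether this can be avoided. We show that it can, for all seven measures (Theorem 15). We also correct the logarithmic factor between the classes: it has to refer to the size of the encoding rather than to the number of variables of the function (Observation 12). The main tool here is a representation of clause sets due to Sæther, Telle and Vatshelle [STV15]. Similar short representatives are used for graph problems in [BGJJL22].

## 2 Preliminaries

Logarithms are binary, $k\ge2$ is an integer, and non-integer exponents of relations are rounded up. All $O$-constants are absolute. We set
$$h=\log 3-\tfrac23,\qquad \gamma=1/h\approx1.089,\qquad \kappa=\gamma\log(1+2^h)\approx1.667 .$$
Here $h$ is the binary entropy of $1/3$.

### 2.1 Encodings and Width Measures

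A CNF-formula $F$ on $X\cup Y$ is an *encoding* of a function $f$ on $X$ if the models of $f$ are exactly the assignments that extend to models of $F$. Its *size* is its number of variables plus its number of clauses.

The *primal graph* connects variables that share a clause, and the *dual graph* connects clauses that share a variable. The *incidence graph* connects each clause to its variables. Their treewidths are $\mathsf{tw_p}(F)$, $\mathsf{tw_d}(F)$ and $\mathsf{tw_i}(F)$.

The cliquewidth $\mathsf{cw}(F)$ is the number of labels needed to build the incidence graph by creating vertices, taking disjoint unions, renaming labels, and inserting all edges between two labels. For the signed cliquewidth $\mathsf{scw}(F)$, edges carry the signs of the literals, and each insertion uses a single sign. The modular treewidth $\mathsf{mtw}(F)$ is the treewidth of the incidence graph after keeping one vertex from each class of twins. Finally, $\mathsf{mimw}(F)\le k$ means that the vertices of the incidence graph are the leaves of a tree with inner degree three such that, for each tree edge, the graph edges crossing the corresponding cut contain no induced matching of size $k+1$.

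We write $\mathcal A=\{\mathsf{tw_p},\mathsf{tw_i},\mathsf{tw_d},\mathsf{scw}\}$ and $\mathcal B=\{\mathsf{mtw},\mathsf{cw},\mathsf{mimw}\}$. For a measure $w$, let $w^*(f)$ be the minimum of $w(F)$ over all encodings $F$ of $f$.

A tree decomposition is *nice* if its root and leaves have empty bags and every inner node introduces a vertex, forgets a vertex, or joins two children with the same bag. The following is standard.

**Observation 1.** *If $\mathsf{tw_p}(F)\le k$, then the incidence graph has a nice tree decomposition of width at most $k+1$ whose join bags consist of at most $k+1$ variables. If $\mathsf{tw_d}(F)\le k$, the same holds with clauses in place of variables.*

*Proof.* Take a nice decomposition of the primal graph. The variables of each clause lie in a common bag. Above such a bag, introduce the clause and forget it again. The dual case is symmetric. ∎

### 2.2 Ternary Relations

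We call the sets $Q_i$ the *ports* of a relation $R\subseteq Q_1\times Q_2\times Q_3$. We say that $R$ *reduces* to $S\subseteq P_1\times P_2\times P_3$, written $R\le S$, if there are relations $\rho_i\subseteq Q_i\times P_i$ such that
$$(q_1,q_2,q_3)\in R\iff \exists (p_1,p_2,p_3)\in S\ \ \forall i:\ (q_i,p_i)\in\rho_i .$$
So each port guesses a value $p_i$ on its own, and $S$ checks the guesses. We call $(p_1,p_2,p_3)$ a *witness*.

The product $R\otimes S$ has ports $Q_i\times P_i$ and requires $R$ in the first and $S$ in the second component. We write $R^k$ for the $k$-fold product and call the factors *rows*. Reducibility is transitive and compatible with products, and $R\le R\otimes S$ whenever $S\neq\emptyset$.

A *box* is a product of subsets of the three ports. Let $E_N$ be three-way equality on $N$ values. Directly from the definition:

- **(R1)** $R\le E_N$ if and only if $R$ is a union of at most $N$ boxes.
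- **(R2)** A union of $N$ relations that all reduce to $S$ reduces to $E_N\otimes S$.

With $\mathcal P=\{\{0\},\{1\},\{0,1\}\}$, we will use four relations:
$$\begin{aligned}
E&=\{(a,b,c)\in\{0,1\}^3\mid a=b=c\}, & W&=\{(a,b,c)\in\{0,1\}^3\mid c\le a\lor b\},\\
U&=\{(A,B,D)\in\mathcal P^3\mid D\subseteq A\cup B\}, & K&=\{(A,B,D)\in\mathcal P^3\mid 1\in D\Rightarrow 1\in A\cap B\}.
\end{aligned}$$
After complementing the third port, $W^m$ says that three subsets of $[m]$ cover $[m]$. We call this its *symmetric form*.

### 2.3 Networks

A *network* on variables $X$ is a rooted tree in which every node $t$ has at most two children and a finite set $Q_t$ of states. A node $t$ with two children $t_1,t_2$ is a *join* and carries a relation $R_t\subseteq Q_{t_1}\times Q_{t_2}\times Q_t$. Every other node *reads* at most one variable. It carries a relation on its state, the state of its child if there is one, and the value of the variable it reads. Every variable is read exactly once.

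The network accepts an assignment if states can be chosen so that all relations hold. Its *width* is $\max_t|Q_t|$. Networks are a variant of structured DNNF and a Boolean analogue of tree tensor networks, cf. [dCS26].

Each edge of a network splits $X$ into two *sides*. We need two standard facts.

- **(N1)** For each edge, the accepted function is a union of at most as many rectangles with respect to the two sides as the width. Indeed, fixing the state of the lower endpoint gives a rectangle, cf. [PD10].
- **(N2)** If $3q$ variables are marked, some edge has at least $q$ of them on each side. Indeed, a lowest node with at least $q$ marked variables in its subtree has at most $2q$ there.

## 3 Width vs. Networks

In this section, we translate between encodings and networks. It will be important that both directions preserve the leading constant.

### 3.1 From Encodings to Networks

The next two lemmas restate the dynamic programming algorithms of [SS10a] and [FMR08], keeping track of their joins.

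**Lemma 2.** *Let $w\in\{\mathsf{tw_p},\mathsf{tw_i},\mathsf{tw_d}\}$ and $w^*(f)\le k$. Then $f$ has a network of width at most $2^{k+2}$ in which every join is $E^a\otimes W^b$ for some $a+b\le k+1$. For $\mathsf{tw_p}$ we have $b=0$, and for $\mathsf{tw_d}$ we have $a=0$.*

*Proof.* Take a nice decomposition of the incidence graph, using Observation 1 for $\mathsf{tw_p}$ and $\mathsf{tw_d}$. For each edge $xC$, insert a node that repeats a bag containing $x$ and $C$.

A state has one bit per bag element: a value for each variable, and a mark for each clause. An introduced variable gets any value, and an introduced clause is unmarked. At the node for $xC$, the clause $C$ may be marked if the value of $x$ satisfies it. A clause must be marked when it is forgotten. The node forgetting a variable of $f$ reads it and compares it with the stored value. All other bits are copied. At a join, the values agree, and a clause may be marked only if it is marked in a child.

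By the connectivity condition, the stored values form one assignment. All clauses can be marked in time if and only if this assignment satisfies the encoding. ∎

**Lemma 3.** *If $\mathsf{scw}^*(f)\le k$, then $f$ has a network of width at most $3^k$ in which every join is a product of at most $k$ rows. Up to exchanging the first two ports, each row is one of*

1. *the relation $U$;*
2. *the relation $D\subseteq A$ on $\mathcal P$, which ignores the second port;*
3. *the relation $\sigma\le\sigma_1\land\sigma_2$ on bits, or the relation $\sigma\le\sigma_1$, which ignores the second port.*

*Proof.* We use the tree of an expression that builds the signed incidence graph. At a node, a label in use is a *clause label* if some clause carries it, and a *variable label* otherwise. Given an assignment to the encoding, the *true state* of the node records:

- for each variable label, the set of values taken by its variables;
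- for each clause label, whether all its clauses are satisfied through the edges inserted so far.

The true state is a monotone function of the true states of the children. When a union or a renaming merges two classes, we take the union of two sets or the conjunction of two bits. If a variable label meets a clause label, we keep only the bit. Now suppose edges are inserted between two labels in use. Since the graph is bipartite, one label is carried only by variables and the other only by clauses. The bit of the latter is set to $1$ if the set of the former contains the value satisfying the sign.

In the network, a leaf takes its true state, reading its variable or guessing its value if it is auxiliary. An inner node may take any state that is coordinatewise at most the value of the above function on the states of its children. A new root checks that all bits are $1$. By monotonicity, the network computes $f$. Each label contributes at most one row to a join, and this row has one of the listed forms. ∎

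### 3.2 Back to Encodings

**Lemma 4.** *Let $f$ be computed by a network.*

- a) *If its width is at most $2^k$ and all joins reduce to $E^k$, then $\mathsf{tw}^*_{\mathsf p}(f)\le k+O(1)$.*
- b) *If its width is at most $2^k$ and all joins reduce to $W^k$, then $\mathsf{tw}^*_{\mathsf d}(f)\le k+O(\log k)$.*
- c) *If its width is at most $3^k$ and each join reduces to some $U^a\otimes K^b$ with $a+b\le k$, then $\mathsf{scw}^*(f)\le k+O(\log k)$.*

*Proof.* The idea is to store states in parallel rows and to carry out each transition one row at a time. We may assume that $f$ is satisfiable.

Let $(P,\succeq)$ be $(\{0,1\},=)$ in a), $(\{0,1\},\ge)$ in b), and $(\mathcal P,\supseteq)$ in c). Order $P^m$ coordinatewise. Choose $m\ge k$ such that $P^m$ has an antichain of size $|P|^k$. In a) we take $m=k$. In b) and c), $m=k+O(\log k)$ suffices, because one of the $m+1$ levels of $P^m$ has at least $|P|^m/(m+1)$ elements. We identify all state sets with subsets of this antichain. The relations $E,W,U,K$ are *monotone* for their respective orders: they stay true when the first or second argument increases or the third decreases.

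*Normal form.* Replace each join by a *gate* $\Gamma$, namely the product to which it reduces, padded to $m$ rows. Surround the gate by three new nodes that implement $\rho_1,\rho_2,\rho_3$. Every other node $t$ is now described by a list of triples $(\xi,p,p')\in\{0,1\}\times P^m\times P^m$. These give the value read, the state below and the state above, and entries that do not apply are arbitrary.

An assignment satisfies $f$ if and only if we can choose a triple $(\xi_t,p_t,p'_t)$ from each list, consistent with the values read, such that
$$p'_u\succeq p_t\ \text{ for non-gates $t$ with non-gate child $u$},\qquad (p'_{u},p'_{v},p_t)\in\Gamma\ \text{ for gates $\Gamma$ above $u,v$ and below $t$}.\tag{1}$$
Indeed, in the first condition both vectors lie in the antichain, so it means equality.

*Cells.* Consider a node with triples $(\xi^j,p^j,p'^j)$, $j\in[M]$. Replace it by an upward path of *cells* $(j,i)\in[M]\times[m]$ in lexicographic order. We call $j$ the column and $i$ the row. Each cell has $O(1)$ variables of its own. They encode an *input* and an *output* in $P$, a copy of the variable $x$ read by the node, and a *phase* in $\{\text{before},\text{active},\text{after}\}$. In the first cell, the copy is $x$ itself.

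We add *local clauses* expressing the following:

- All copies of $x$ agree.
- The phase is constant in each column, and the columns spell a word in $\text{before}^*\ \text{active}\ \text{after}^*$.
- In an active cell $(j,i)$, the copy of $x$ is $\xi^j$, the input is $p^j_i$, and the output is $p'^j_i$. The condition on $x$ is omitted if no variable is read.
- In every other cell, input and output are equal.

This takes $O(1)$ clauses per cell. They use only its own variables and the phase and copy variables of the preceding cell of the same node.

Next we add *connections*. A *wire* links the output of a cell to the input of the next cell above it in the same row, unless a gate lies between them. It requires output $\succeq$ input. For each row of a gate, a *fork* links the last two outputs below the gate to the first input above it and requires the relation of that row.

If all these constraints hold, then by transitivity and monotonicity the triples of the active columns satisfy (1). Conversely, given triples satisfying (1), we activate their columns, store $p_t$ in the earlier columns and store $p'_t$ in the later ones. So the constraints encode $f$.

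The cells and gates form a tree $T$. A connection *passes through* the nodes of the smallest subtree containing its ends. At most $m+1$ connections pass through any node: one per row, and a second one in the row of the cell itself. It remains to write the connections as clauses.

*Case a).* Give each connection a new variable, and add clauses making it equal to the value at each end. The bag of a node of $T$ contains the variables of the connections passing through it. For a cell, it also contains the variables of this cell and of the preceding cell of the same node. This decomposes the primal graph with width $m+O(1)$.

*Case b).* A wire from $u$ to $u'$ becomes the single clause $u\lor\neg u'$. A fork from $u,v$ to $u'$ becomes $u\lor v\lor\neg u'$. The bag of a node contains the clauses of the connections passing through it and the local clauses that mention its variables. Every variable belongs to one cell, and all clauses containing it lie in the bag of that cell. This decomposes the dual graph with width $m+O(1)$.

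*Case c).* Represent an element of $\mathcal P$ as the set of values of two variables. For a wire or a $U$-fork, let $S$ consist of the two or four output variables. For each of the two input variables $u'$, add the clauses
$$\neg u'\lor\bigvee_{u\in S}u\qquad\text{and}\qquad u'\lor\bigvee_{u\in S}\neg u .$$
For a $K$-fork from $(u_1,u_2)$ and $(v_1,v_2)$ to $(u_1',u_2')$, take a new variable $z$ and add
$$u_1\lor u_2\lor\neg z,\qquad v_1\lor v_2\lor\neg z,\qquad z\lor\neg u_1',\qquad z\lor\neg u_2' .$$

We build the signed incidence graph bottom-up along $T$. Label $i$ is carried by the two output variables of the latest cell in row $i$. Phase and copy variables that are still needed have individual labels, and finished vertices have a dummy label.

To add a cell in row $i$, create its variables, its local clauses and the vertices of its incoming connection with $O(1)$ temporary labels, and insert their edges. This is possible because the variables with label $i$ occur in the new clauses only together and with equal signs. Then retire label $i$ to the dummy label and give label $i$ to the new output.

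At a gate, first treat each $K$-row $i$ in both branches. Create the clause $u_1\lor u_2\lor\neg z$, respectively $v_1\lor v_2\lor\neg z$, without its edge to $z$. Connect it to label $i$, retire the two variables, and give label $i$ to the clause. Then take the union of the branches. Now label $i$ is carried by the four variables of $S$ in a $U$-row, and by two clauses in a $K$-row. The next cell in row $i$ is added as before, in the latter case with negative edges between $z$ and label $i$. In total we use $m+O(1)$ labels. ∎

## 4 Relations between the Joins

We now determine how well the relations of the different measures simulate each other.

### 4.1 Upper Bounds

**Lemma 5.**

- a) *$W$ is a union of three boxes, and $U$ is a union of four boxes.*
- b) *$W\le U$ and $E^k\le K^{k+O(\log k)}$.*
- c) *If $R$ ignores one port and is a union of at most $2^k$ boxes, then $R\le W^{k+O(\log k)}$.*

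*Proof.* For a), the boxes for $W$ are given by $c=0$, by $a=1$ and by $b=1$. Those for $U$ are given by $a\in A$, $b\in B$, $D\subseteq\{a,b\}$, for $a,b\in\{0,1\}$.

For $W\le U$, map $a$ to $\{a\}$, $b$ to $\{b\}$ and $c=1$ to $\{1\}$, and let $c=0$ guess any element of $\mathcal P$.

For the remaining claims, choose $m=k+O(\log k)$ with $\binom m{\lfloor m/2\rfloor}\ge2^k$. Name $2^k$ values by subsets of $[m]$ of size $\lfloor m/2\rfloor$, so that inclusion between names implies equality. On vectors of singletons, $K^m$ tests that the third set is contained in the other two, which gives b). For c), each of the two relevant ports guesses a box containing its value. In the symmetric form of $W^m$, one supplies the name of its box and the other the complement of the name of its box. The ignored port supplies $\emptyset$. ∎

The next lemma is due in substance to Coppersmith and Winograd [CW90], see also the local uniquely solvable puzzles of [CKSU05]. We include the proof to obtain the form we need.

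**Lemma 6.** $E^k\le W^{\gamma k+O(\sqrt k)}$.

*Proof.* Let $m=3r$ and $M=\binom{2r}{r}$, and take a prime $p$ with $6M\le p\le12M$. By Behrend's theorem [Beh46], there is a set $S\subseteq\mathbb Z_p$ of size $p\,2^{-O(\sqrt{\log p})}$ in which $x+y=2z$ implies $x=y=z$. Choose $u,v,\omega_1,\dots,\omega_m\in\mathbb Z_p$ independently and uniformly. Write $\omega(A)=\sum_{i\in A}\omega_i$ and
$$\varphi_1(A)=u+\omega(A),\qquad\varphi_2(B)=v+\omega(B),\qquad\varphi_3(C)=\tfrac12\bigl(u+v+\omega([m]\setminus C)\bigr).$$

Consider ordered partitions $(A,B,C)$ of $[m]$ into parts of size $r$. Call one *good* if its three hash values lie in $S$. Since $\varphi_1(A)+\varphi_2(B)=2\varphi_3(C)$, this is equivalent to $\varphi_1(A)=\varphi_2(B)\in S$. This event has probability $|S|/p^2$ and is independent of $\omega$.

Fewer than $3M$ other partitions agree with $(A,B,C)$ in some position. If such a partition $(A',B',C')$ and $(A,B,C)$ are both good, then $\omega(A')=\omega(A)$ and $\omega(B')=\omega(B)$. At least one of these equations is nontrivial, so this has conditional probability at most $1/p$. Hence a good partition is *isolated*, meaning that it agrees in no position with another good one, with probability at least $1/2$. So for some choice, the number of isolated good partitions is at least
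$$\binom{3r}{r}M\frac{|S|}{2p^2}\ge2^{hm-O(\sqrt m)} .$$

Let $(A_i,B_i,C_i)$ enumerate them. If $A_i\cup B_j\cup C_l=[m]$, then $(A_i,B_j,C_l)$ is a good partition, and isolation gives $i=j=l$. This reduces equality on $2^{hm-O(\sqrt m)}$ values to $W^m$. ∎

**Lemma 7.** *Every join in Lemma 3 reduces to $W^{\kappa k+O(\sqrt k)}$.*

*Proof.* A row of type 2 is a union of three boxes. We apply Lemma 5 c) separately to the rows ignoring the first port and to those ignoring the second, at a cost of $\log 3$ per row. A row of type 3 is a union of two boxes and so costs $\gamma$ by Lemma 6. Since $\gamma<\log3<\kappa$, it remains to treat $U^a$ for $a\le k$.

We have $(A,B,D)\in U^a$ if and only if there are bits $x_i\in A_i$ and $y_i\in B_i$ with $D_i\subseteq\{x_i,y_i\}$ for all $i$. Let $S$, $X$ and $Y$ be the sets of rows where $(x_i,y_i)$ is $(1,1)$, $(1,0)$ and $(0,1)$, respectively. Fix their sizes, for which there are at most $(a+1)^3$ choices, and let $j=|S|$.

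The ports agree on $S$ using $E_{\binom aj}$. The first two ports guess sets $X,Y\subseteq[a]\setminus S$ of the fixed sizes that are compatible with $A$ and $B$. The third port guesses $Z\subseteq[a]\setminus S$ of size $|X|+|Y|$ such that $D_i=\{1\}$ on $S$ and $D_i=\{0\}$ outside $S\cup Z$. Then $W^{a-j}$ tests $Z\subseteq X\cup Y$. By the sizes, this holds exactly when $Z$ is the disjoint union of $X$ and $Y$, as required.

By Lemma 6, this uses $\gamma\log\binom aj+a-j+O(\sqrt k)$ rows of $W$. That is at most $\kappa a+O(\sqrt k)$, because $\binom aj2^{h(a-j)}\le(1+2^h)^a$. By (R2) and Lemma 6, the union over all sizes adds $O(\log k)$ rows. ∎

### 4.2 Lower Bounds

**Lemma 8.**

- a) *Covering $W^k$ takes at least $3^k$ boxes, and covering $U^k$ takes at least $4^k$ boxes.*
- b) *If $E^k\le S$ or $W^k\le S$, then every port of $S$ has at least $2^k$ elements. If $U^k\le S$, then the third port of $S$ has at least $3^k$ elements.*
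- c) *If $E^k\le W^m$, then $m\ge\gamma k-O(1)$.*

*Proof.* a) No box inside $W$ contains two of $(0,0,0)$, $(1,0,1)$, $(0,1,1)$. No box inside $U$ contains two of the four triples $(\{a\},\{b\},\{a,b\})$. Two distinct $k$-tuples of such triples differ in some row, so they share no box either.

b) If two triples have witnesses with the same $i$-th entry, then exchanging their $i$-th entries gives two triples of the relation. So it suffices to give triples for which every such exchange fails, and again to take $k$-tuples of them. For $E$, use both its triples. For $W$, use $(0,0,0)$ together with $(1,0,1)$ for ports 1 and 3, and together with $(0,1,1)$ for port 2. For $U$, use $(\{0\},\{0\},\{0\})$, $(\{1\},\{1\},\{1\})$ and $(\{0\},\{1\},\{0,1\})$.

c) Use the symmetric form. For each of the $2^k$ values $v$, choose a witness of $(v,v,v)$ and shrink its three sets to a partition of $[m]$. If the partitions of $u\ne v$ had the same first part, then the first set for $u$ and the other two sets for $v$ would cover $[m]$. This would put $(u,v,v)$ into $E^k$. The same applies to the other two parts. Each partition has a part of size at most $m/3$, and there are at most $2^{hm}$ such sets. Hence $2^k\le3\cdot2^{hm}$. ∎

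## 5 Optimal Factors between Width Measures

Lemma 8 speaks about single joins, but an encoding may arrange its variables freely and could avoid expensive joins altogether. In this section, we construct functions for which this is impossible.

### 5.1 Forcing a Join

Let $G\in\{E^k,W^k,U^k\}$. Identify its ports $Q_1,Q_2,Q_3$ with subsets of $\{0,1\}^{2k}$ that contain a common set $Z$ of $2^k$ strings. Put $G_0=G$. For $\mu\in[3]$, let $G_\mu\subseteq Q_1\times Q_2\times Q_3$ say that the two entries other than the $\mu$-th are equal and lie in $Z$.

The function $f_G$ has three *legs* of $6k$ *blocks* each. A block consists of $2k$ *data variables*. Each data variable has a *selector* variable, and each block has a *test* variable. Two more variables encode a *mode* $\mu\in\{0,1,2,3\}$. So there are $O(k^2)$ variables. We set $f_G=1$ if and only if both of the following hold.

- **(F1)** In each block, the data variables whose selectors are $1$ have even parity.
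- **(F2)** There is $(r_1,r_2,r_3)\in G_\mu$ such that, for each $i$, every block of leg $i$ whose test variable is $1$ has content $r_i$.

**Lemma 9.** *We have $\mathsf{tw}^*_{\mathsf p}(f_{E^k})\le k+O(1)$. Moreover, $\mathsf{tw}^*_{\mathsf d}(f_{W^k})$ and $\mathsf{scw}^*(f_{U^k})$ are at most $k+O(\log k)$.*

*Proof.* Use a network with one join, with paths for legs 1 and 2 below it and a path for leg 3 above it. The path for leg $i$ keeps a guessed $r_i\in Q_i$ and reads the blocks one after the other. It needs $O(1)$ further bits for the current test variable, selector and parity. The first path also reads and keeps $\mu$. So the width is $O(\max_i|Q_i|)$.

The join tests $(r_1,r_2,r_3)\in G_\mu$. By (R2), it reduces to $E^2\otimes S$ whenever all four $G_\mu$ reduce to $S$. By (R1) and Lemma 5, we can take $S=E^k$, $S=W^{k+O(\log k)}$ and $S=U^{k+O(\log k)}$, respectively. Also $E^2\le W^{O(1)}\le U^{O(1)}$ by Lemmas 6 and 5. Now apply Lemma 4. ∎

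**Lemma 10.** *Every network for $f_G$ of width less than $4^k$ has a join to which $G$ reduces, after a permutation of the ports.*

*Proof.* Equality of two strings from a set of size $4^k$ needs $4^k$ rectangles. By (N1), no restriction of $f_G$ is such an equality across an edge of the network.

An edge *splits* a block if the block has data variables on both sides. We claim that every edge splits fewer than $2k$ blocks. Otherwise, pick $2k$ split blocks and select in each of them one data variable on each side. Set all other selectors and all test variables to $0$, and set $\mu=1$. Then (F2) holds, and (F1) is equality on $2k$ bits across the edge, a contradiction.

Say that a side *holds* leg $i$ if it contains all data variables of some block of that leg. Mark one data variable in each of the $6k$ blocks of leg $i$. By (N2), some edge $e_i$ has at least $2k$ marked variables on each side. By the claim, both sides of $e_i$ hold leg $i$.

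Consider the median of the midpoints of $e_1,e_2,e_3$ in the tree. It is either one of these midpoints or a node of degree three.

Suppose first that it is the midpoint of $e_j$, and let $i,l$ be the other two legs. Then one side of $e_j$ holds leg $i$ and the other holds leg $l$. This is also true if some of the edges coincide. In addition, both sides hold leg $j$. Set the test variables of four corresponding blocks to $1$, set all other test variables and all selectors to $0$, and set $\mu=j$. On contents from $Z$, the function now says that the blocks of legs $i$ and $l$ are equal and that the two blocks of leg $j$ are equal. This is equality on $Z\times Z$ across $e_j$, a contradiction.

So the median is a join $t$, and $e_1,e_2,e_3$ lie in three different branches at $t$. The branch containing $e_i$ contains a whole block of leg $i$. Set the test variables of these three blocks to $1$ and all other variables outside them to $0$, with $\mu=0$. On $Q_1\times Q_2\times Q_3$, the resulting function is $G$. Let $(q,p)\in\rho_i$ if, with content $q$ in its block, the relations in the branch of $e_i$ can be satisfied with state $p$ at the corresponding port of $t$. These relations reduce $G$ to $R_t$. ∎

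### 5.2 Putting Things Together

We can now prove our main result. It sharpens the part of [MW20, Theorem 23] that concerns the class $\mathcal A$.

**Theorem 11.** *Let $w_1,w_2\in\mathcal A$ be distinct. Let $c^-$ and $c^+$ be the endpoints of the entry in row $w_1$ and column $w_2$ below, with $c^-=c^+$ if the entry is a number.*

| | $\mathsf{tw_p}$ | $\mathsf{tw_i}$ | $\mathsf{tw_d}$ | $\mathsf{scw}$ |
|---|---|---|---|---|
| $\mathsf{tw_p}$ | – | $1$ | $\gamma$ | $1$ |
| $\mathsf{tw_i}$ | $\log3$ | – | $\gamma$ | $1$ |
| $\mathsf{tw_d}$ | $\log3$ | $1$ | – | $1$ |
| $\mathsf{scw}$ | $2$ | $[\log3,\kappa]$ | $[\log3,\kappa]$ | – |

- a) *For every Boolean function $f$,*
$$w_1^*(f)\le k\ \Rightarrow\ w_2^*(f)\le c^+k+O(\sqrt k).$$
*For $w_2=\mathsf{tw_p}$, the error term is $O(1)$.*
- b) *For every $k$, there is a function $f$ in $O(k^2)$ variables with*
$$w_1^*(f)\le k+O(\log k)\qquad\text{and}\qquad w_2^*(f)\ge c^-k-O(1).$$

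*Proof.* a) Let $w_1$ be one of the treewidths, and take the network of Lemma 2. By Lemmas 5 and 6, each join $E^a\otimes W^b$ reduces to each of
$$E^{(k+1)\log3},\qquad W^{\gamma k+O(\sqrt k)},\qquad U^b\otimes K^{a+O(\log k)} .$$
Lemma 4 gives the entries for $\mathsf{tw_p}$, $\mathsf{tw_d}$ and $\mathsf{scw}$. The entries for $\mathsf{tw_i}$ follow from Observation 1.

For $w_1=\mathsf{scw}$, take the network of Lemma 3. Its width is at most $3^k\le2^{\kappa k}\le4^k$. Each row is a union of at most four boxes, so the joins reduce to $E^{2k}$. By Lemma 7, they also reduce to $W^{\kappa k+O(\sqrt k)}$. Lemma 4 and Observation 1 give the last row of the table.

b) We take $f=f_G$, where $G$ is chosen as follows:

- $G=E^k$ for the first row of the table and for the pairs $(\mathsf{tw_i},\mathsf{tw_d})$ and $(\mathsf{tw_i},\mathsf{scw})$;
- $G=W^k$ for the third row and for the pair $(\mathsf{tw_i},\mathsf{tw_p})$;
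- $G=U^k$ for the last row.

The bound on $w_1^*(f)$ follows from Lemma 9 and Observation 1.

Let $\ell=\max(2,w_2^*(f))$, and take the network given by Lemma 2 or 3 for $w_2$. If its width is at least $4^k$, then $\ell\ge2k-2$ for the treewidths and $\ell\ge k$ for $\mathsf{scw}$, which suffices. Otherwise, by Lemma 10, $G$ reduces to one of its joins after permuting the ports. We apply Lemma 8 to this join.

If $w_2=\mathsf{tw_p}$, then $G$ is a union of at most $2^{\ell+1}$ boxes. So $\ell+1\ge k\log3$ for $G=W^k$, and $\ell+1\ge2k$ for $G=U^k$.

If $w_2\in\{\mathsf{tw_i},\mathsf{tw_d}\}$, the ports of the join have at most $2^{\ell+1}$ elements. So $\ell+1\ge k$ in all cases, and $\ell+1\ge k\log3$ for $G=U^k$. If moreover $w_2=\mathsf{tw_d}$ and $G=E^k$, then $E^k\le W^{\ell+1}$, so $\ell\ge\gamma k-O(1)$.

Finally, let $w_2=\mathsf{scw}$. Each row in Lemma 3 reduces to a relation whose first two ports have sizes with product at most $4$. For $U$, these ports guess the singletons $\{a\}\subseteq A$ and $\{b\}\subseteq B$, and an ignored port shrinks to one element. So the join reduces to a relation for which this product is at most $4^\ell$. Both ports need at least $2^k$ elements, so $\ell\ge k$. ∎

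## 6 Encodings of Polynomial Size

We now turn to the class $\mathcal B$ and to the size of encodings. In [MW20, Theorems 14 and 23], width $k$ for a measure in $\mathcal B$ is said to imply primal treewidth $O(k\log n)$, where $n$ is the number of variables of $f$. This needs a restriction on the size, since the compilation bound of [BCMS15] used there depends on the number of clauses.

**Observation 12.** *For all $f$ and all $w\in\mathcal B$ we have $w^*(f)\le2$, whereas some functions in $n$ variables have $\mathsf{tw}^*_{\mathsf p}(f)=\Omega(\sqrt n)$.*

*Proof.* The *canonical CNF* of $f$ has one clause on all variables for each non-model. Its incidence graph is complete bipartite. The second claim follows from Theorem 11 b). ∎

With the size in place of $n$, the statement is true, and it can be achieved with small encodings.

**Lemma 13.** *Let $F$ be an encoding of $f$ of size at most $s\ge2$ with $w(F)\le k$. Then $f$ has an encoding of size $s^{O(1)}$ whose primal treewidth is $O(k)$ if $w\in\mathcal A$, and $O(k\log s)$ if $w\in\mathcal B$.*

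*Proof.* We may assume $k\le s$.

Let $w\in\mathcal A$. The networks of Lemmas 2 and 3 can be taken with $s^{O(1)}$ nodes. For $\mathsf{scw}$, first replace each run of unary operations by $O(k^2)$ operations on $O(k)$ labels. States have $O(k)$ bits, and every relation is a conjunction of $O(k)$ constraints on $O(1)$ bits each. Write these constraints in CNF. The bag of a node contains its bits, those of its children, and the variable it reads.

Let $w\in\mathcal B$. By [Vat12], the mim-width of a graph is $O(\mathsf{cw})$ and $O(\mathsf{tw}+1)$. Adding twins does not increase a positive mim-width: replace each leaf by a subtree on its twin class, and note that an induced matching across a cut cannot use two twins on the same side. So it suffices to treat $w=\mathsf{mimw}$. Fix a tree witnessing $\mathsf{mimw}(F)\le k$.

Let $V$ be the set of variables and clauses on one side of a tree edge. For a clause $C\notin V$, let $C|_V$ be the set of its literals with variables in $V$. For an assignment $\tau$, let $N_V(\tau)$ be the set of clauses $C\notin V$ such that $\tau$ falsifies all of $C|_V$.

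Following [STV15], choose a minimal $R\subseteq N_V(\tau)$ for which $L=\bigcup_{D\in R}D|_V$ contains $C|_V$ for all $C\in N_V(\tau)$. All literals in $L$ are false, so
$$C\in N_V(\tau)\iff C|_V\subseteq L\qquad\text{for all clauses }C\notin V.\tag{2}$$
By minimality, each $D\in R$ has a literal in $L$ that occurs in no other clause of $R$. Its negation is true, so it does not occur in these clauses either. This yields an induced matching across the cut, and thus $|R|\le k$.

For each side $V$, we introduce $k$ *registers* of $\lceil\log(s+1)\rceil$ variables. Each register names a clause or nothing. For $C\notin V$, consider the formula
$$u_V(C)=\bigwedge_{l\in C|_V}\ \bigvee_{a\in[k]}\ [\text{register $a$ of $V$ names a clause containing }l].$$
We impose three kinds of constraints.

1. For each variable $x$ and clause $C$, the formula $u_{\{x\}}(C)$ holds if and only if the value of $x$ does not satisfy $C$.
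2. For each inner node with branches $V_1,V_2,V_3$, in any order, and each clause $C\in V_3$, we have $u_{V_1\cup V_2}(C)\leftrightarrow u_{V_1}(C)\land u_{V_2}(C)$.
3. For each clause $C$, we have $\neg u_V(C)$, where $V$ consists of all vertices except $C$.

Let $\tau$ be the assignment to the variables of $F$. By induction on $|V|$, constraints 1 and 2 force $u_V(C)$ to hold exactly for $C\in N_V(\tau)$. For a side consisting of a single clause this is automatic. Constraint 3 then says that $\tau$ satisfies $F$. Conversely, if $\tau$ satisfies $F$, then by (2) we satisfy all constraints by storing the sets $R$ in the registers.

There are $O(s^2)$ constraints. Each is a formula of constant depth with $O(sk)$ atoms, and each atom depends on one register or one variable. Evaluate each constraint from left to right, with a new variable for every atom and every partial conjunction or disjunction. Each new variable is defined by $O(s)$ clauses, and only $O(1)$ of them are needed at a time. The total size is $O(s^5)$.

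For the tree decomposition, the bag of a node contains the registers of the at most six sides of its incident edges. At a variable leaf, it also contains that variable. Each constraint belongs to one node, and we attach there a path of bags that extend this bag by the $O(1)$ current new variables. The width is $O(k\log s)$. ∎

The converse direction is the construction of [MW20, Theorem 13] with a different group size. We recall it in order to bound the size.

**Lemma 14.** *Let $F$ be an encoding of $f$ of size at most $s\ge2$ with $\mathsf{tw_p}(F)\le k$. For every $w$, the function $f$ has an encoding of size $s^{O(1)}$ whose $w$-width is $O(k)$ if $w\in\mathcal A$, and $O(k/\log s+1)$ if $w\in\mathcal B$.*

*Proof.* Let $g=1$ for $w\in\mathcal A$ and $g=\lceil\log s\rceil$ for $w\in\mathcal B$. Assume $k\le s$ and put $r=\lceil(k+1)/g\rceil$. Take a binary tree decomposition with $s^{O(1)}$ nodes in which each clause has its own node whose bag contains its variables. Going down from the root, color the variables with $r$ colors so that each bag has at most $g$ of each color.

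Give each node its own copies of the variables in its bag, with one copy of each variable keeping the original name. The copies of one color at one node form a *group*. For groups of the same color at adjacent nodes, require that copies of the same variable agree. For each clause $C$ and each group at its node, add a new variable, forming a group by itself, that is true exactly if the group satisfies $C$. Write each of these constraints as a canonical CNF on its two groups, which takes at most $2^{2g}=O(s^2)$ clauses. Finally, replace $C$ by the disjunction of its new variables. The result encodes $f$ and has size $s^{O(1)}$.

The variables of a group are twins, and so are the clauses of a constraint. Each node accounts for $O(r)$ such classes, and edges occur only within a node or between adjacent nodes. So bags containing one vertex per class of a node and its neighbors show $\mathsf{mtw}=O(r)$. A bottom-up construction with one label per class of a node and its children shows $\mathsf{cw}=O(r)$, and hence $\mathsf{mimw}=O(r)$.

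For $g=1$, all classes have constant size. The same bags and labels, applied to individual vertices, then bound all measures in $\mathcal A$ by $O(k)$. ∎

Composing the two lemmas gives the following.

**Theorem 15.** *There is a constant $c$ with the following property. Let $F$ be an encoding of $f$ of size at most $s\ge2$. Put $\lambda(w)=1$ for $w\in\mathcal A$ and $\lambda(w)=\log s$ for $w\in\mathcal B$. For all $w_1,w_2\in\mathcal A\cup\mathcal B$, if $w_1(F)\le k$, then $f$ has an encoding $F'$ of size at most $s^c$ with*
$$w_2(F')\le c\left(k\,\frac{\lambda(w_1)}{\lambda(w_2)}+1\right).$$

The size bound has to depend on $s$. Every function of $n$ variables has primal treewidth at most $n$, but by counting, most of them have no encoding of size polynomial in $n$.

## 7 Applications

Lemma 4 also sharpens two other results of [MW20]. There, a complete structured DNNF with at most $k$ $\lor$-gates per v-tree node is turned into an encoding of primal treewidth $9\log k$.

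**Corollary 16.** *If $f$ has such a DNNF, then $\mathsf{tw}^*_{\mathsf p}(f)\le2\log k+O(1)$.*

*Proof.* View the v-tree as a network. The states of a node are its $\lor$-gates or input gates, and the only state of the root is the output gate. A join relates a gate to the pairs of gates feeding it through an $\land$-gate. Fixing the first two ports covers it by $k^2$ boxes, so Lemma 4 a) applies. ∎

For the cardinality constraint $C_n^k$, which says $\sum_{i\in[n]}x_i\le k$, the known bound $\Theta(\log k)$ becomes exact up to an additive constant.

**Corollary 17.** *For $2\le k\le n/2$, we have $\mathsf{tw}^*_{\mathsf p}(C_n^k)=\log k\pm O(1)$.*

*Proof.* Counting along a path gives a network of width $k+1$ without joins, so Lemma 4 a) gives the upper bound. By (N2), every network has an edge with at least $q=\lfloor n/3\rfloor$ variables on each side. For $0\le i\le\min(k,q)$, take a model with $i$ ones on the smaller side and $k-i$ on the other. As in [MW20], no rectangle contains two of these models. So the width is at least $2k/3$ by (N1), and Lemma 2 gives the lower bound. ∎

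## 8 Conclusion

We have seen that the constant factors between the treewidths and the signed cliquewidth of optimal encodings come from the joins of the decompositions, and we have determined ten of the twelve. We have also seen that all seven measures can be translated into each other in polynomial size.

Several questions remain. We have not determined the factors from signed cliquewidth to incidence and dual treewidth. Both would equal $\log3$ if $U^k$ reduced to $W^{k\log3+o(k)}$. Moreover, the encodings behind Theorem 11 can be exponentially large in the width, while Theorem 15 loses constant factors, and it would be interesting to achieve the optimal factors in polynomial size. Finally, our constructions do not keep auxiliary variables dependent, and we do not know whether the same factors hold under this requirement.
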